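# The five gradients inequality characterizes RCD(K,∞) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Marino, Murro and Radici conjectured that an infinitesimally Hilbertian metric measure space is RCD(K,∞) if and only if it satisfies the five gradients inequality of optimal transport. We prove the inequality on every RCD(K,∞) space, with the sharp constant, with no compactness or dimension bound, and with no convexity of the cost. We prove the converse as conjectured for K>0. For K≤0 we prove it under the Sobolev-to-Lipschitz property, which cannot be omitted. As applications we obtain dimension-free Lipschitz estimates for the total variation flow, the p-heat flow and the p-Poisson equation for all 1<p<∞, and BV estimates for JKO steps.

## 1. Introduction

Throughout, $(X,\mathsf d)$ is a complete separable metric space, and $m$ is a Borel measure of full support that is finite on bounded sets. We assume that $X$ is infinitesimally Hilbertian, that is, $W^{1,2}$ is a Hilbert space. We write $\mathrm{Lip}_{bs}$ for the Lipschitz functions with bounded support. We say $\rho\in W^{1,1}$ if there are $\rho_j\in\mathrm{Lip}_{bs}$ converging to $\rho$ in $L^1$ whose gradients converge in $L^1$, and we call the limit $\nabla\rho$. On complete manifolds this is the usual space.

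A *transport system* consists of:

- a nondecreasing $h\in C^1([0,\infty))$ with $h(0)=0$;
- densities $0\le\rho,\sigma\in L^1(m)$ of equal mass, and a coupling $\gamma$ of $\rho m$ and $\sigma m$;
- Borel potentials $\phi,\psi:X\to[-\infty,\infty)$ with $\phi(x)+\psi(y)\le h(\mathsf d(x,y))$ everywhere (such a pair is *admissible*), and with equality $\gamma$-a.e.

Every optimal plan of finite cost has such potentials [Vi, Theorem 5.10]. Their gradients are defined in §3, and are the usual ones for Lipschitz potentials.

Let $a:[0,\infty)\to[0,\infty)$ be nondecreasing with $a(0)=0$. Put $\mathbf a(V)=a(|V|)V/|V|$, where $V/|V|=0$ if $V=0$. The *five gradients inequality* is

$$\int\big(\langle\mathbf a(\nabla\phi),\nabla\rho\rangle+\langle\mathbf a(\nabla\psi),\nabla\sigma\rangle\big)\,dm\ \ge\ K\int \mathsf d\;a(h'(\mathsf d))\,d\gamma .\tag{1}$$

### Previous results

De Philippis, Mészáros, Santambrogio and Velichkov [DMSV] proved (1), with $K=0$, for the Euclidean quadratic cost. Caillet [Ca] extended it to strictly convex radial costs. Di Marino, Murro and Radici [DMR] proved it for strictly convex $h$ on smooth compact manifolds with $\mathrm{Ric}\ge K$, using partial regularity of optimal maps. They conjectured that (1) characterizes bounded geometry among complete manifolds (Conjecture 1.5), and RCD(K,∞) among infinitesimally Hilbertian spaces (Conjecture 1.6).

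On RCD spaces, the linear case $a(s)=s$ is essentially the derivative of Wasserstein contraction [AGS2, Sa]. Related Laplacian bounds appear in [MS, Gi]. The difficulty is nonlinear $a$, which is what the applications need. To my knowledge that case was open even in finite dimension.

### New results

**Theorem 1.** *Let $X$ be RCD(K,∞), and take a transport system with $\rho,\sigma\in W^{1,1}$. If $K<0$, assume*

$$\int \mathsf d\,\Big(1+\max_{[\mathsf d,2\mathsf d]}h'\Big)\,d\gamma<\infty.\tag{2}$$

*Then (1) holds for every $a$ such that $a(|\nabla\phi|)|\nabla\rho|$ and $a(|\nabla\psi|)|\nabla\sigma|$ are integrable.*

The last condition is automatic if $a$ is bounded or the potentials are Lipschitz. Condition (2) is automatic for bounded supports, and for $h(r)=r^p$, $p\ge1$, with finite cost. For convex $h$, translations on $(\mathbb R,e^{-Kx^2/2}dx)$ give equality in (1).

Say that $X$ satisfies **5GI(K)** if (1) holds for all $a$ and all transport systems with $\rho,\sigma,\phi,\psi\in\mathrm{Lip}_{bs}$. The *Sobolev-to-Lipschitz property* (SL) says that every $f\in W^{1,2}$ with $|\nabla f|\le1$ has a 1-Lipschitz representative.

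**Theorem 2.**

1. *$X$ is RCD(K,∞) if and only if it satisfies 5GI(K) and (SL). For the "if" part, $h(r)=r^2/2$ and $a(s)=s$ suffice.*
2. *For $K>0$, $X$ is RCD(K,∞) if and only if it satisfies 5GI(K). For $K\le0$, (SL) cannot be omitted.*
3. *A complete connected Riemannian manifold satisfies 5GI(K) if and only if $\mathrm{Ric}\ge K$. In particular, bounded geometry is not necessary.*

This settles both conjectures.

For the applications, let $\ell:[0,\infty)\to[0,\infty)$ be convex with $\ell(0)=0$. Choose $a(s)\in\partial\ell(s)$ for $s>0$, and $a(0)=0$. Let $\mathcal E_\ell$ be the $L^2$-lower semicontinuous envelope of $\int\ell(|\nabla u|)\,dm$ from $\mathrm{Lip}_{bs}$. The choices $\ell(s)=s^p/p$ and $\ell(s)=s$ give the $p$-energy and the total variation.

**Theorem 3.** *Let $X$ be RCD(K,∞), and let $f\in L^2$ be Lipschitz.*

1. *Suppose $L$, $\tau$ and $L+\tau Ka(L)$ are positive, and $\mathrm{Lip}f\le L+\tau Ka(L)$. Then the minimizer of $\mathcal E_\ell(u)+\|u-f\|_2^2/(2\tau)$ is $L$-Lipschitz.*
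2. *Let $u_t$ be the $L^2$ gradient flow of $\mathcal E_\ell$ starting at $f$. If $L:[0,T]\to(0,\infty)$ is Lipschitz, $L(0)\ge \mathrm{Lip}f$ and $L'\ge-Ka(L)$ a.e., then $\mathrm{Lip}\,u_t\le L(t)$.*

For the heat flow this is the Bakry–Émery bound $e^{-Kt}\,\mathrm{Lip}f$. For the total variation flow it gives $\mathrm{Lip}\,u_t\le(\mathrm{Lip}f-Kt)_+$.

**Theorem 4.** *Let $X$ be RCD(K,∞) and $1<p<\infty$. Suppose $u\in W^{1,p}\cap L^\infty$ and $f\in L^\infty$ satisfy $\int|\nabla u|^{p-2}\langle\nabla u,\nabla\zeta\rangle\,dm=\int f\zeta\,dm$ for all $\zeta\in\mathrm{Lip}_{bs}$. Then $u$ has a Lipschitz representative, and*

$$\mathrm{Lip}\,u\le C_p\Big((\|u\|_\infty\|f\|_\infty)^{1/p}+\sqrt{K^-}\,\|u\|_\infty\Big),$$

*where $K^-=\max(-K,0)$ and $C_p$ depends only on $p$.*

On smooth manifolds, estimates of this kind follow from maximum principles, as in [AC]. On RCD(K,N) spaces with $N<\infty$, Lipschitz regularity for the $p$-Laplacian is due to Benatti and Violo [BV] for a range of $p$, and to Schulz and Violo [SV] for all $p$. Their estimates are local and depend on $N$. Theorems 3 and 4 are global and allow $N=\infty$.

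The last result carries the BV estimate of [DMSV, DMR] to nonsmooth spaces. Let $\mathcal T_h$ be the optimal transport cost. Let $|Df|(X)$ be the total variation, that is, the $L^1$-relaxation of $\int|\nabla f|\,dm$ from Lipschitz functions.

**Theorem 5.** *Let $X$ be a bounded RCD(K,∞) space, let $h'>0$ on $(0,\infty)$, and let $\sigma\in BV$ be a probability density. Let $\eta:[0,\infty)\to\mathbb R\cup\{\infty\}$ be convex, lower semicontinuous, superlinear, and finite near $1/m(X)$. Then $\mathcal T_h(\rho,\sigma)+\int\eta(\rho)\,dm$ has a minimizer $\rho$ among probability densities, with an optimal plan $\gamma$, such that*

$$|D\rho|(X)+K\int\mathsf d\,d\gamma\le|D\sigma|(X).$$

*The minimizer is unique if $\eta$ is strictly convex or $h(r)=r^2/2$.*

Taking for $\eta$ the convex indicator of $[0,c]$ gives the Wasserstein projection onto $\{\rho\le c\}$.

### The method

On Lie groups, [DMR] compare a potential with one translate of itself. That argument reaches only averages of one-dimensional nonlinearities, and a general space has no translations.

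We instead sample $n$ independent points from a heat kernel and take a convex function of the *oscillation* of the potential over the sample. The first variation of this energy has divergence structure. It also obeys a comparison principle under $W_\infty$ couplings. As $t\to0$ the sampled increments become Gaussian, and as $n\to\infty$ their normalized oscillation concentrates at $|\nabla\phi|$. This produces every $a$, and no second derivatives of the potentials are used.

Oscillation energies are known from hypergraph Laplacians [HSJR], whose Euclidean continuum limits are studied in [SB].

## 2. Standard facts

We use the first-order calculus of [GP], including locality and the chain and Leibniz rules. Let $P_t=e^{t\Delta}$, and write $(\cdot,\cdot)$ for the $L^2$ product.

For Lipschitz $f$, both the ascending and the descending slope bound $|\nabla f|$ from above a.e. [AGS1]. For $f\in W^{1,2}$ there are $f_j\in\mathrm{Lip}_{bs}$ with $f_j\to f$ in $W^{1,2}$ and with slopes $\mathrm{lip}f_j\to|\nabla f|$ in $L^2$ [AGS1, GP]. On RCD spaces, gradients do not depend on the Sobolev exponent, and $\mathrm{Lip}_{bs}$ is dense in $W^{1,p}$ for $1<p<\infty$ (see [BV, §2.1]).

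An RCD(K,∞) space is a length space and satisfies (SL). It has probability kernels $p_t(x,\cdot)$ such that $m(dx)p_t(x,dy)$ is symmetric. We always use the pointwise version $P_tf(x)=\int f\,dp_t(x,\cdot)$. The following hold.

- **(H1)** $W_\infty(p_t(x,\cdot),p_t(y,\cdot))\le e^{-Kt}\mathsf d(x,y)$ for all $x,y$ [Sa].
- **(H2)** $\mathrm{Lip}(P_tg)\le t^{-1/2}\sup|g|$ for bounded Borel $g$ and $0<t\le t_0(K)$ [AGS2, AGMR].
- **(H3)** $(\mathrm{lip}\,P_tf)^2\le e^{-2Kt}P_t|\nabla f|^2$ everywhere, for $f\in\mathrm{Lip}_{bs}$ [AGS2, AGMR].

For Theorem 2 we also need the following criterion.

- **(BE)** If (SL) holds and $|\nabla P_tf|^2\le e^{-2Kt}P_t|\nabla f|^2$ a.e. for all $f\in W^{1,2}$ and $t>0$, then $X$ is RCD(K,∞).

This is proved in [AGS3] under the customary growth assumption $m(B_r(x_0))\le Ce^{Cr^2}$. Picerni [Pi] shows that the assumption is redundant. This is our only use of that preprint.

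## 3. Gradients of potentials

In §§3–5, $X$ is RCD(K,∞) and a transport system is fixed. Let $\Gamma$ be the set where $\phi(x)+\psi(y)=h(\mathsf d(x,y))$. Choose increasing compact sets $\Gamma_k\subset\Gamma$ that exhaust $\gamma$, and let $E_k,F_k$ be their two projections.

**Lemma 6.** *There are admissible pairs $\phi_k,\psi_k\in\mathbb R+\mathrm{Lip}_{bs}$ with $\phi_k=\phi$ on $E_k$ and $\psi_k=\psi$ on $F_k$.*

*Proof.* For $(x,y)\in\Gamma$ and $x'\in X$,

$$\phi(x')-\phi(x)\le h(\mathsf d(x',y))-h(\mathsf d(x,y)).\tag{3}$$

So $\phi$ is bounded on $E_k$, and likewise $\psi$ on $F_k$. Put $c=h(\mathsf d\wedge R)$ with $R=\max_{E_k\times F_k}\mathsf d$, and set

$$\tilde\phi(x)=\inf_{y\in F_k}\big(c(x,y)-\psi(y)\big),\qquad\tilde\psi(y)=\inf_{x\in X}\big(c(x,y)-\tilde\phi(x)\big).$$

This pair is bounded, Lipschitz and admissible, and it agrees with $\phi,\psi$ on $E_k,F_k$. With $M=\sup|\tilde\phi|$, take $\phi_k=\tilde\phi\wedge\max(-M,M-\mathsf d(\cdot,E_k))$. Define $\psi_k$ in the same way. ∎

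Set $\nabla\phi=\nabla\phi_k$ on $E_k$, and $\nabla\phi=0$ outside $\bigcup E_k$. By locality this is well defined, and it is independent of all choices a.e. on $\{\rho>0\}$. Define $\nabla\psi$ likewise.

The next lemma is a version for general costs of the metric Brenier theorem of [AGS1].

**Lemma 7.** *For $\gamma$-a.e. $(x,y)$ with $x\ne y$, we have $|\nabla\phi|(x)=h'(\mathsf d(x,y))=|\nabla\psi|(y)$.*

*Proof.* Working on $\Gamma_k$, we may replace $\phi,\psi$ by $\phi_k,\psi_k$. Put $g=|\nabla\phi|$, taking a bounded Borel representative. By (3) the ascending slope of $\phi$ at $x$ is at most $h'(\mathsf d(x,y))$. Hence $g(x)\le h'(\mathsf d(x,y))$ for $\gamma$-a.e. $(x,y)$.

By the spectral theorem, $\|P_tf-f\|_2=o(\sqrt t)$ for $f\in W^{1,2}$. Both marginals of $\gamma$ are absolutely continuous. So along some sequence $t\to0$, for $\gamma$-a.e. $(x,y)$,

$$P_t\phi(x)=\phi(x)+o(\sqrt t),\qquad P_t\psi(y)=\psi(y)+o(\sqrt t),\qquad P_t(g^2)(x)\to g(x)^2.$$

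Fix such a pair in $\Gamma_k$ with $r=\mathsf d(x,y)>0$, and fix $\theta>0$. Join $x$ to $y$ by a curve of length at most $r+t$, and let $x'$ be its point at arclength $\theta\sqrt t$. By admissibility and (H1),

$$P_t\phi(x')+P_t\psi(y)\le h\big(e^{-Kt}(r+t-\theta\sqrt t)\big).$$

Therefore $P_t\phi(x)-P_t\phi(x')\ge\theta\sqrt t\,h'(r)-o(\sqrt t)$. On the arc from $x$ to $x'$, (H2) and (H3) give

$$(\mathrm{lip}\,P_t\phi)^2\le e^{-2Kt}\big(P_t(g^2)(x)+\theta\sup g^2\big).$$

Thus $h'(r)^2\le g(x)^2+\theta\sup g^2$. Let $\theta\to0$. The argument for $\psi$ is symmetric. ∎

## 4. Gaussian increments

Fix $n\ge2$ and write $\varepsilon=\sqrt{2t}$. On $X^{1+n}$ define

$$\mathbb M_t=m(dz)\prod_{j=1}^np_t(z,dx_j),\qquad\delta_jf=\frac{f(x_j)-f(z)}{\varepsilon},\qquad\delta f=(\delta_1f,\dots,\delta_nf).$$

Every one-point marginal of $\mathbb M_t$ is $m$. Let $Z$ be a standard Gaussian vector in $\mathbb R^n$.

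**Lemma 8.** *For $t\le t_0$:*

1. $\int|\delta_jf|^2\,d\mathbb M_t\le\int|\nabla f|^2\,dm$ *for $f\in W^{1,2}$;*
2. $\int|\delta_jf|\,d\mathbb M_t\le\sqrt2\int|\nabla f|\,dm$ *for $f\in W^{1,1}$;*
3. $\int|g(x_j)-g(z)|\,d\mathbb M_t\to0$ *as $t\to0$, for $g\in L^1$.*

*Proof.* The left side of part 1 equals $(f,f-P_tf)/t$, so part 1 follows from the spectral theorem.

For part 2 we follow Ledoux [Le]. By approximation and by splitting into positive and negative parts, assume $0\le f\in\mathrm{Lip}_{bs}$. For $g\in L^2\cap L^\infty$,

$$(g,f-P_tf)=\int_0^t\!\!\int\langle\nabla P_sg,\nabla f\rangle\,dm\,ds.$$

Hence (H2) gives $\|f-P_tf\|_1\le2\sqrt t\int|\nabla f|\,dm$. Apply this to $1\wedge\big((f-s)_+/\beta\big)$ with $s,\beta>0$. With $A=\{f>s\}$ we get

$$\int|1_A(x_j)-1_A(z)|\,d\mathbb M_t=\|1_A-P_t1_A\|_1\le2\sqrt t\,\liminf_{\beta\to0}\frac1\beta\int_{\{s<f<s+\beta\}}|\nabla f|\,dm.$$

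Integrating in $s$ and using Fatou's lemma proves part 2. Part 3 follows by density of $\mathrm{Lip}_{bs}$ in $L^1$. ∎

**Lemma 9.** *Let $f,g\in\mathrm{Lip}_{bs}$ and $m(S)<\infty$. Let $\mathcal N_z$ be the centred Gaussian law on $\mathbb R^2$ whose covariance is the Gram matrix of $\nabla f,\nabla g$ at $z$. As $t\to0$, the image of $\mathbb M_t|_{\{z\in S\}}$ under $(\delta_jf,\delta_jg)_{j\le n}$ converges weakly to $\int_S\mathcal N_z^{\otimes n}\,dm(z)$.*

*Proof.* On complex $L^2$ consider the nonnegative self-adjoint operator $H_\varepsilon=-\varepsilon^2e^{-\mathrm if/\varepsilon}\Delta e^{\mathrm if/\varepsilon}$. Its form, with domain $W^{1,2}$, is

$$Q_\varepsilon(v,w)=\int\big\langle\varepsilon\nabla v+\mathrm iv\nabla f,\ \overline{\varepsilon\nabla w+\mathrm iw\nabla f}\big\rangle\,dm.$$

Let $H_0$ be multiplication by $|\nabla f|^2$. We claim that $H_\varepsilon\to H_0$ in the strong resolvent sense.

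For $u\in L^2$, the function $v_\varepsilon=(H_\varepsilon-\mathrm i)^{-1}u$ satisfies

$$Q_\varepsilon(v_\varepsilon,w)-\mathrm i\int v_\varepsilon\bar w\,dm=\int u\bar w\,dm\qquad(w\in W^{1,2}).$$

Taking $w=v_\varepsilon$ gives $\|v_\varepsilon\|_2^2=-\mathrm{Im}\int u\bar v_\varepsilon\,dm$, and bounds both $\|v_\varepsilon\|_2^2$ and $Q_\varepsilon(v_\varepsilon,v_\varepsilon)$ by $\|u\|_2^2$. So $\varepsilon v_\varepsilon$ is bounded in $W^{1,2}$ and tends to $0$ in $L^2$. It therefore tends to $0$ weakly in $W^{1,2}$.

Passing to the limit in the equation shows that $v_\varepsilon$ converges weakly to $v=(H_0-\mathrm i)^{-1}u$. Also $\|v_\varepsilon\|_2^2\to-\mathrm{Im}\int u\bar v\,dm=\|v\|_2^2$, so the convergence is strong. This proves the claim.

By [ReS, Theorems VIII.19–20], $e^{-H_\varepsilon/2}\to e^{-H_0/2}$ strongly. Apply this to $1_S$, and use $\int_Sp_t(z,X\setminus S)\,dm\to0$. We obtain

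$$\int e^{\mathrm i(f(x)-f(z))/\varepsilon}\,p_t(z,dx)\ \longrightarrow\ e^{-|\nabla f|^2(z)/2}\quad\text{in }L^1(S).$$

Now replace $f$ by $\alpha f+\beta g$. By Fubini, every sequence $t\to0$ has a subsequence along which, for a.e. $z\in S$, the characteristic function of $(\delta_1f,\delta_1g)$ given $z$ converges to that of $\mathcal N_z$ at a.e. $(\alpha,\beta)$. Testing against Schwartz functions gives weak convergence to $\mathcal N_z$. The $n$ pairs are independent given $z$, and integrating over $S$ finishes the proof. ∎

Let $M_t\to\infty$ as $t\to0$. Let $\phi^t,\psi^t$ be the truncations of $\phi,\psi$ to $[-M_t,M_t]$.

**Lemma 10.** *Let $\rho\in W^{1,1}$ and $F\in C_b(\mathbb R^n)$, and let $g\in L^1$ vanish where $\rho=0$. As $t\to0$,*

$$\int F(\delta\phi^t)\,\delta_j\rho\,d\mathbb M_t\to\int\mathbb E\big[F(|\nabla\phi|Z)Z_j\big]\Big\langle\frac{\nabla\phi}{|\nabla\phi|},\nabla\rho\Big\rangle dm,\tag{4}$$

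$$\int F(\delta\phi^t)\,g(x_1)\,d\mathbb M_t\to\int\mathbb E\big[F(|\nabla\phi|Z)\big]\,g\,dm.\tag{5}$$

*Proof.* We first show that for $f\in W^{1,1}$ and every Borel set $S$,

$$\int_{\{z\in S\}}(\delta_jf)^\pm\,d\mathbb M_t\to\frac1{\sqrt{2\pi}}\int_S|\nabla f|\,dm.\tag{6}$$

By Lemma 8(2) we may assume $f\in\mathrm{Lip}_{bs}$. For bounded $S$, (6) follows from Lemma 9 and the second-moment bound in Lemma 8(1). For general $S$, take $\chi\in\mathrm{Lip}_{bs}$ equal to $1$ on $\operatorname{supp}f$. For $z\notin\operatorname{supp}\chi$ we have $|\delta_jf|\le\varepsilon\|f\|_\infty|\delta_j\chi|^2$, so such $z$ contribute $O(\varepsilon)$. This proves (6).

In particular, $\nabla f$ does not depend on the approximating sequence. Taking $f=\rho$, $S=\{\rho=0\}$ and the negative part shows that $\nabla\rho=0$ a.e. on $\{\rho=0\}$.

Fix $k$. For small $t$ we have $\phi^t=\phi_k$ on $E_k$. By Lemma 8(3), the set where $z\in E_k$ but some $x_i\notin E_k$ has measure tending to $0$. So for $S\subset E_k$, Lemma 9 holds with $\delta\phi^t$ in place of $\delta\phi_k$.

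By Lemma 8(1) and Gaussian regression, this proves (4) restricted to $z\in E_k$, with any function in $\mathrm{Lip}_{bs}$ in place of $\rho$. Lemma 8(2) extends it to $\rho$. By (6), the region $z\notin E_k$ contributes at most $C\int_{X\setminus E_k}|\nabla\rho|\,dm$ in the limit. This tends to $0$ as $k\to\infty$, which proves (4).

For (5), replace $g(x_1)$ by $g(z)$ using Lemma 8(3). Then approximate $g$ in $L^1$ by simple functions supported in some $E_k$. ∎

## 5. Proof of Theorem 1

Call $\Phi\in C^\infty(\mathbb R^n)$ a *sample energy* if:

- its derivatives of orders 1, 2 and 3 are bounded;
- it is even, invariant under permutations, and invariant under adding a constant to all coordinates;
- $\partial_1\Phi(u)$ is nonincreasing in each of $u_2,\dots,u_n$.

Then $\sum_j\partial_j\Phi=0$, and hence $\partial_{11}\Phi\ge0$. Define

$$a_\Phi(s)=\mathbb E[Z\cdot\nabla\Phi(sZ)],\qquad\omega(s)=n\,\mathbb E[\partial_{11}\Phi(sZ)]\ge0.$$

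Gaussian integration by parts gives $a_\Phi(s)=s\,\omega(s)$. Steps 1–3 prove (1) with $a_\Phi$ in place of $a$.

**Step 1: divergence structure.** Let $q_t(x,\cdot)$ be the law of $(x_2,\dots,x_n)$ obtained by drawing $z$ from $p_t(x,\cdot)$ and then drawing the $x_j$ independently from $p_t(z,\cdot)$. By symmetry of the heat kernel, $m(dx_1)q_t(x_1,\cdot)$ is the marginal of $\mathbb M_t$ in $(x_1,\dots,x_n)$. For real Borel $f$ put

$$A_tf(x)=\frac n\varepsilon\int\partial_1\Phi\Big(\frac{f(x)}\varepsilon,\frac{f(x_2)}\varepsilon,\dots,\frac{f(x_n)}\varepsilon\Big)\,dq_t(x,\cdot).$$

Then $|A_tf|\le C/\varepsilon$. The invariances of $\Phi$ and the identity $\sum_j\partial_j\Phi=0$ give

$$\int\rho\,A_tf\,dm=\frac1\varepsilon\sum_j\int\rho(x_j)\,\partial_j\Phi(\delta f)\,d\mathbb M_t=\sum_j\int\partial_j\Phi(\delta f)\,\delta_j\rho\,d\mathbb M_t.$$

By (4) and its analogue for $\psi,\sigma$,

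$$\int\big(A_t\phi^t(x)+A_t\psi^t(y)\big)\,d\gamma\to\int\big(\langle\mathbf a_\Phi(\nabla\phi),\nabla\rho\rangle+\langle\mathbf a_\Phi(\nabla\psi),\nabla\sigma\rangle\big)\,dm.\tag{7}$$

**Step 2: comparison.** Choose $M_t$ so large that the set

$$\Gamma^t=\{(x,y)\in\Gamma:\ |\phi(x)|,|\psi(y)|\le M_t\}$$

has complement of $\gamma$-measure at most $t$. That complement contributes $O(t/\varepsilon)=o(1)$ to (7). Truncation is odd, nondecreasing and 1-Lipschitz, so $\phi^t(x)+\psi^t(y)\le(\phi(x)+\psi(y))_+$. Thus $(\phi^t,\psi^t)$ is admissible.

Fix $(x,y)\in\Gamma^t$ and put $r=\mathsf d(x,y)$. Apply (H1) twice, selecting the couplings measurably [Vi, Corollary 5.22]. This couples $q_t(x,\cdot)$ and $q_t(y,\cdot)$ so that almost surely $\mathsf d(x_j,y_j)\le e^{-2Kt}r$ for all $j\ge2$. Set

$$\xi_j=\frac{\phi^t(x_j)-\phi^t(x)}\varepsilon,\qquad\zeta_j=\frac{\psi^t(y_j)-\psi^t(y)}\varepsilon,\qquad\kappa_t=\frac{h(r)-h(e^{-2Kt}r)}{2t}\wedge N,$$

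where $N>0$ is fixed. Admissibility at $(x_j,y_j)$ and equality at $(x,y)$ give $\zeta_j\le-\xi_j-\varepsilon\kappa_t$.

The function $\partial_1\Phi$ is nonincreasing in its last $n-1$ variables, odd, and invariant under adding constants. Therefore

$$\partial_1\Phi(0,\zeta)\ge\partial_1\Phi(0,-\xi-\varepsilon\kappa_t\mathbf 1)=-\partial_1\Phi(-\varepsilon\kappa_t,\xi).$$

Put $D_t(x,s)=n\int\partial_{11}\Phi(s,\xi)\,dq_t(x,\cdot)$. Adding $\partial_1\Phi(0,\xi)$ and taking expectations gives

$$A_t\phi^t(x)+A_t\psi^t(y)\ge\kappa_t\int_0^1D_t(x,-\theta\varepsilon\kappa_t)\,d\theta.\tag{8}$$

**Step 3: the curvature term.** We have $\kappa_t\to\kappa:=(K\mathsf d\,h'(\mathsf d))\wedge N$ pointwise. The convergence is dominated in $L^1(\gamma)$: by $N$ if $K\ge0$, and by (2) if $K<0$. The functions $D_t$ are uniformly bounded and uniformly Lipschitz in $s$. So the integral over $\Gamma^t$ of the right side of (8) equals $\int\kappa\,D_t(x,0)\,d\gamma+o(1)$.

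Let $gm$ be the first marginal of $\kappa\gamma$. By (5),

$$\int\kappa\,D_t(x,0)\,d\gamma=n\int\partial_{11}\Phi(\delta\phi^t)\,g(x_1)\,d\mathbb M_t\to\int\kappa\;\omega(|\nabla\phi|(x))\,d\gamma.$$

Now let $N\to\infty$. By Lemma 7, the limit in (7) is at least

$$K\int\mathsf d\,h'(\mathsf d)\,\omega(h'(\mathsf d))\,d\gamma=K\int\mathsf d\;a_\Phi(h'(\mathsf d))\,d\gamma.$$

**Step 4: all nonlinearities.** Let $\mathcal G$ be the convex cone of bounded Borel functions $a\ge0$ with $a(0)=0$ for which (1) holds for our system. It contains every $a_\Phi$.

The cone is closed under uniformly bounded pointwise limits. For the left side of (1) this is dominated convergence. For the right side it is Fatou's lemma if $K\ge0$, and dominated convergence with (2) if $K<0$.

Let $b$ be bounded, continuous and nondecreasing with $b(0)=0$, and let $B'=b$. Write $\operatorname{osc}u=\max_ju_j-\min_ju_j$ and $r_n=\mathbb E\operatorname{osc}Z$. Consider

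$$\Phi(u)=B(\operatorname{osc}u/r_n).$$

This function is Lipschitz and has all the required symmetries. With $u_*=\min_{j\ge2}u_j$ and $u^*=\max_{j\ge2}u_j$, we have a.e.

$$r_n\,\partial_1\Phi(u)=b\Big(\frac{u_1-u_*}{r_n}\Big)1_{\{u_1>u^*\}}-b\Big(\frac{u^*-u_1}{r_n}\Big)1_{\{u_1<u_*\}}.$$

This is nonincreasing in each $u_j$ with $j\ge2$. So the convolutions of $\Phi$ with radial mollifiers are sample energies. Their gradients vanish at $0$, and converge boundedly to $\nabla\Phi$ at points with distinct coordinates. Hence $\mathcal G$ contains

$$s\mapsto\mathbb E[\,b(sY_n)\,Y_n],\qquad Y_n=\operatorname{osc}Z/r_n.$$

These functions are bounded by $\sup b$. The Gaussian Poincaré inequality gives $\mathrm{Var}(\operatorname{osc}Z)\le2$, while $r_n\to\infty$. So $Y_n\to1$ in $L^2$, and therefore $b\in\mathcal G$.

Taking pointwise limits, $\mathcal G$ contains $1_{(s,\infty)}$ for $s\ge0$ and $1_{[s,\infty)}$ for $s>0$. It then contains every bounded nondecreasing $a$ with $a(0)=0$, since $a=\lim_j j^{-1}\sum_{i\ge1}1_{\{a\ge i/j\}}$. For unbounded $a$, apply this to $a\wedge j$, using dominated convergence on the left of (1) and monotone convergence on the right. ∎

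## 6. Lipschitz estimates

We combine (1) with the classical projection criterion for invariant convex sets [Br, Ou].

Let $h\in C^1$ be concave with $h(0)=0$ and $\inf h'>0$. Then $h\circ\mathsf d$ is a metric bi-Lipschitz to $\mathsf d$. Let $C_h\subset L^2$ be the closed convex set of functions that are 1-Lipschitz for this metric, and let $\Pi$ be the $L^2$ projection onto $C_h$. The next lemma needs no curvature assumption.

**Lemma 11.** *Let $u\in\mathrm{Lip}_{bs}$, $v=\Pi u$ and $w=u-v$. Then $v\in\mathrm{Lip}_{bs}$ and $\|v\|_\infty\le\|u\|_\infty$. Moreover, there is a transport system with densities $w^+,w^-$ and potentials $v,-v$.*

*Proof.* For a bounded set $S$ and $M\ge0$, let $b=(M-h(\mathsf d(\cdot,S)))_+$. The map $f\mapsto(-b)\vee(f\wedge b)$ sends every function that is 1-Lipschitz for $h\circ\mathsf d$ into $C_h$.

With $S=\operatorname{supp}u$ and $M=\|u\|_\infty$, this map does not increase the distance to $u$. Hence $|v|\le b$.

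With $S=\operatorname{supp}w$ and $M$ large, it shows that every such $f$ agrees on $\operatorname{supp}w$ with an element of $C_h$. The projection inequality then gives $\int fw\,dm\le\int vw\,dm$ for all such $f$. Taking constants gives $\int w\,dm=0$. Kantorovich–Rubinstein duality provides the plan. ∎

For this system, the left side of (1) is $\int\langle\mathbf a(\nabla v),\nabla w\rangle\,dm$. By convexity, this is at most $\int\big(\ell(|\nabla u|)-\ell(|\nabla v|)\big)dm$. If $h(r)=Lr$, then $L\int\mathsf d\,d\gamma=(v,w)$. So on any space satisfying 5GI(K), the projection $\Pi$ onto $L$-Lipschitz functions obeys

$$\mathcal E_\ell(\Pi u)+\lambda\,(\Pi u,u-\Pi u)\le\mathcal E_\ell(u),\qquad\lambda=Ka(L)/L.\tag{9}$$

Here we passed from $\mathrm{Lip}_{bs}$ to all $u\in L^2$ by relaxation, using the continuity of $\Pi$.

**Proof of Theorem 3.** Write $v=\Pi u$ and $w=u-v$. By (9),

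$$(\xi,w)\ge\lambda(v,w)\qquad\text{for every }\xi\in\partial\mathcal E_\ell(u).\tag{10}$$

For part 1, take $\xi=(f-u)/\tau$. Then $\|w\|_2^2\le(f-(1+\tau\lambda)v,\,w)$. The right side is nonpositive, because $f/(1+\tau\lambda)$ is $L$-Lipschitz. So $w=0$.

For part 2, let $J(u,L)$ be half the squared $L^2$ distance from $u$ to the $L$-Lipschitz functions. Since $J(u,L)=L^2J(u/L,1)$, the function $J$ is $C^1$, with $\nabla_uJ=w$ and $\partial_LJ=-(v,w)/L$. Also $(v,w)\ge0$, since $0\in C_h$. Applying (10) with $\xi=-\dot u_t$ gives, for a.e. $t$,

$$\frac d{dt}J(u_t,L(t))\le-\big(Ka(L)+L'\big)\frac{(v,w)}L\le0.$$

Since $J$ vanishes at $t=0$, it vanishes for all $t$. ∎

**Proof of Theorem 4.** Following the idea of Ishii and Lions [IL], we use a strictly concave modulus. Assume $M=\|u\|_\infty>0$. Fix $L>0$, put $R=2M/L$, and define $h$ by

$$h(0)=0,\qquad h'(r)=L\max(2-r/R,\,1).$$

Then $L\le h'\le2L$ and $h(R)=3M$.

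Choose $u_j\in\mathrm{Lip}_{bs}$ with $|u_j|\le M$ and $u_j\to u$ in $W^{1,p}$. Apply Lemma 11 to $u_j$ to get $v=v_j$, $w=w_j$ and a plan $\gamma$ of mass $\|w\|_1/2$. Since $w^+w^-=0$ and $|v|\le M$, we have $0<\mathsf d<R$ for $\gamma$-a.e. pair.

*Step 1: a gain in the linear inequality.* Let $0<r=\mathsf d(x,y)<R$, and let $t$ be small. Choose $x'$ with $\mathsf d(x,x')\le\sqrt t$ and $\mathsf d(x',y)\le r-\sqrt t+t^2$.

By (H2), $p_t(x,\cdot)$ and $p_t(x',\cdot)$ have common mass at least $1/2$. Write them as $(\alpha+\alpha_1)/2$ and $(\alpha+\alpha_2)/2$, with $\alpha,\alpha_1,\alpha_2$ probability measures. The distance $W_1$ depends only on the difference of the measures, so (H1) gives $W_1(\alpha_1,\alpha_2)\le2e^{-Kt}\sqrt t$.

Couple the two kernels by leaving $\alpha$ in place and moving $\alpha_1$ optimally to $\alpha_2$. Glue this to a $W_\infty$ coupling of $p_t(x',\cdot)$ and $p_t(y,\cdot)$. Jensen's inequality gives

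$$\begin{aligned}P_tv(x)-P_tv(y)&\le\tfrac12h\big(e^{-Kt}(r+t^2-\sqrt t)\big)+\tfrac12h\big(e^{-Kt}(r+t^2+\sqrt t)\big)\\&=h(r)-t\Big(Krh'(r)+\frac{L^2}{4M}\Big)+o(t).\end{aligned}$$

By (H1) we also have $P_tv(x)-P_tv(y)\le h(r)+Ct$ uniformly for $r<R$. So Fatou's lemma applies to

$$\frac{(v-P_tv,w)}t=\int\frac{h(\mathsf d(x,y))-P_tv(x)+P_tv(y)}t\,d\gamma,$$

and it yields

$$\int\langle\nabla v,\nabla w\rangle\,dm\ge\int\Big(K\mathsf d\,h'(\mathsf d)+\frac{L^2}{4M}\Big)d\gamma.\tag{11}$$

*Step 2: the nonlinear inequality.* Let $a(s)=s^{p-1}$ and $\beta=c_pL^{p-2}$, where $c_p=\min(1,p-1)\min(1,2^{p-2})$. On $[L,2L]$ the function $a(s)-\beta s$ is nonnegative and nondecreasing. Extend it by $0$ to the left and by its final value to the right.

Apply Theorem 1 to this extension, and add $\beta$ times (11). By Lemma 7, $|\nabla v|\in[L,2L]$ a.e. on $\{w\ne0\}$, while $\nabla w=0$ a.e. elsewhere. We obtain

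$$\int\langle\mathbf a(\nabla v_j),\nabla w_j\rangle\,dm\ge\frac\Theta2\|w_j\|_1,\qquad\Theta=\frac{c_pL^p}{4M}-2^pK^-ML^{p-2}.\tag{12}$$

*Step 3: conclusion.* Suppose $c_pL^2\ge2^{p+3}K^-M^2$ and $c_pL^p>16M\|f\|_\infty$. Then $\Theta>2\|f\|_\infty$. In particular the left side of (12) is nonnegative, so Hölder's inequality gives $\|\nabla v_j\|_p\le\|\nabla u_j\|_p$. Thus $\nabla w_j$ is bounded in $L^p$.

The map $\mathbf a$ is monotone, and $\mathbf a(\nabla u_j)\to\mathbf a(\nabla u)$ in $L^{p/(p-1)}$. Therefore

$$\frac\Theta2\|w_j\|_1\le\int\langle\mathbf a(\nabla u_j),\nabla w_j\rangle\,dm=\int fw_j\,dm+o(1).$$

It follows that $\|w_j\|_1\to0$. So a subsequence of the $2L$-Lipschitz functions $v_j$ converges to $u$ a.e. Taking the infimum over the allowed $L$ proves the estimate. ∎

## 7. Proof of Theorem 2

**Part 1.** RCD(K,∞) implies (SL), and it implies 5GI(K) by Theorem 1. Conversely, assume (SL), and assume 5GI(K) for $h(r)=r^2/2$ and $a(s)=s$. Let $\Pi$ now denote the projection of $L^2\times L^2$ onto the closed convex set

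$$C=\{(\phi,\psi):\ \phi(x)+\psi(y)\le\mathsf d^2(x,y)/2\ \text{ for }m\otimes m\text{-a.e. }(x,y)\}.$$

*Step 1: projections are transport systems.* Let $u,v\in\mathrm{Lip}_{bs}$ be bounded by $M$ and supported in a bounded set $S$. Put $(\phi,\psi)=\Pi(u,v)$.

Truncating to $[-M,M]$ preserves $C$ and does not increase the distance to $(u,v)$. The same holds for taking minima with $u$ and $v$. Hence $|\phi|,|\psi|\le M$, $\phi\le u$ and $\psi\le v$. The function

$$\psi^c(x)=\operatorname*{ess\,inf}_y\big(\min(\mathsf d^2(x,y)/2,\,2M)-\psi(y)\big)$$

is Lipschitz and satisfies $\phi\le\psi^c$ a.e. Since $(u\wedge\psi^c,\psi)\in C$, minimality forces $\phi=u\wedge\psi^c$. If $\mathsf d(x,S)^2>2M$, then $\psi^c(x)\ge0=u(x)$. Thus $\phi\in\mathrm{Lip}_{bs}$, and likewise $\psi\in\mathrm{Lip}_{bs}$. By continuity the pair is admissible everywhere.

Put $\rho=u-\phi\ge0$ and $\sigma=v-\psi\ge0$. By the projection inequality, $(\phi,\psi)$ maximizes $\int(\tilde\phi\rho+\tilde\psi\sigma)\,dm$ over $(\tilde\phi,\tilde\psi)\in C$.

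It also maximizes over all bounded admissible pairs. Indeed, take such a pair bounded by $N$. Keep it on a ball containing the supports of $\rho$ and $\sigma$. Set both functions equal to $-N$ on the surrounding annulus of width $\sqrt{2N}$, and to $0$ beyond it. The result lies in $C$ and has the same integral.

The constant pairs $(k,-k)$ show that $\rho$ and $\sigma$ have equal mass. Kantorovich duality then gives a transport system, with $\int\mathsf d^2d\gamma=2(\phi,\rho)+2(\psi,\sigma)$.

*Step 2: invariance of $C$.* Let $\mathcal D$ be the Dirichlet form on pairs, and write $W=(u,v)$ and $V=W-\Pi W$. By Step 1, inequality (1) reads

$$\mathcal D(W,V)\ge\mathcal D(V,V)+2K(\Pi W,V).$$

Approximate an arbitrary $W\in(W^{1,2})^2$ strongly by pairs in $\mathrm{Lip}_{bs}$. The displayed inequality bounds the corresponding $V$'s in $W^{1,2}$, so they converge weakly there. Hence $\mathcal D(W,V)\ge2K(\Pi W,V)$ for every such $W$.

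For $W_t=e^{2Kt}P_tW_0$ and $V_t=W_t-\Pi W_t$, this gives

$$\frac d{dt}\frac12\|V_t\|_2^2=-\mathcal D(W_t,V_t)+2K(W_t,V_t)\le2K\|V_t\|_2^2.$$

By Grönwall's lemma, $e^{2Kt}P_t$ preserves $C$.

*Step 3: the gradient estimate.* This step is Kuwada's duality [Ku]. For $f\in\mathrm{Lip}_{bs}$ put $Q_sf(x)=\inf_y\big(f(y)+\mathsf d^2(x,y)/(2s)\big)$. Then $(sQ_sf,-sf)\in C$.

The function $G_s=(f-Q_sf)/s$ satisfies $0\le G_s\le(\mathrm{Lip}f)^2/2$. Its support is bounded, uniformly for $s\le1$. Also $\limsup_{s\to0}G_s\le(\mathrm{lip}f)^2/2$, because only points with $\mathsf d(x,y)\le2s\,\mathrm{Lip}f$ matter in the infimum.

By Step 2, for a.e. $(x,y)$ and all rational $s>0$,

$$P_tf(x)-P_tf(y)\le s\,P_tG_s(x)+e^{-2Kt}\,\frac{\mathsf d^2(x,y)}{2s}.$$

Using the uniform bound on $G_s$ and optimizing in $s$ shows that $P_tf$ has a Lipschitz representative.

Next replace $G_s$ by $G^\tau=\sup\{G_s:s\in\mathbb Q\cap(0,\tau)\}$. For a.e. $x$, the inequality then holds for all $y$ and all $s<\tau$. Choose $s=\theta\,\mathsf d(x,y)$, let $y\to x$, and optimize in $\theta$. This bounds the descending slope of $P_tf$, and gives $|\nabla P_tf|^2\le2e^{-2Kt}P_tG^\tau$ a.e. Letting $\tau\to0$ yields

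$$|\nabla P_tf|^2\le e^{-2Kt}P_t\big((\mathrm{lip}f)^2\big).$$

The density statement in §2 now gives the gradient estimate in (BE) for all $f\in W^{1,2}$. Hence $X$ is RCD(K,∞).

**Part 2.** Let $K>0$ and assume 5GI(K). By part 1 it suffices to prove (SL).

Let $f\in W^{1,2}$ with $|\nabla f|\le1$, and take $\ell(s)=(s-1)_+^2$. Density of $\mathrm{Lip}_{bs}$ in $W^{1,2}$ gives $\mathcal E_\ell(f)=0$. Fix $L>1$, and let $\Pi$ be the projection onto $L$-Lipschitz functions. In (9) we have $\lambda>0$, so $(\Pi f,f-\Pi f)\le0$.

By the projection inequality, $(g,f-\Pi f)\le0$ for every $L$-Lipschitz $g\in L^2$. These functions form a symmetric set with dense span, so $f=\Pi f$. Letting $L\downarrow1$ proves (SL).

For $K\le0$, consider a two-point space. All gradients vanish, so it is infinitesimally Hilbertian and satisfies 5GI(K). It is not a length space, so it is not RCD(K,∞).

**Part 3.** A complete connected manifold satisfies (SL), and it is RCD(K,∞) exactly when $\mathrm{Ric}\ge K$ [vRS]. The equivalence follows from part 1.

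For the last claim, take the metric $dr^2+f(r)^2d\theta^2$ on the plane, with $f$ smooth and concave, $f(r)=r$ near $0$, and $f'\ge1/2$. Choose $-f''$ to be a sum of tall, narrow bumps going to infinity, so that the curvature $-f''/f\ge0$ is unbounded. This complete surface satisfies 5GI(0) but does not have bounded geometry. ∎

## 8. Proof of Theorem 5

Choose Lipschitz probability densities $\sigma_j\to\sigma$ in $L^1$ with $\int|\nabla\sigma_j|\,dm\to|D\sigma|(X)$. Put $\eta_j(r)=\eta(r)+r^2/j$. The conjugate $\eta_j^*(q)=\sup_{r\ge0}(qr-\eta_j(r))$ is convex and nondecreasing, and has Lipschitz derivative. Over bounded admissible pairs, consider the problem of maximizing

$$\int\psi\,\sigma_j\,dm-\int\eta_j^*(-\phi)\,dm.$$

After two $c$-transforms we may assume that $\phi,\psi$ are uniformly Lipschitz, with $\phi=-q+O(1)$ and $\psi=q+O(1)$ for a constant $q$. Since $\eta$ is finite on both sides of $1/m(X)$, the functional tends to $-\infty$ as $|q|\to\infty$. So a maximizing sequence is uniformly bounded. By separability it has a pointwise convergent subsequence, whose limit $(\phi,\psi)$ is a Lipschitz maximizer.

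Put $\rho_j=(\eta_j^*)'(-\phi)$. By first-order optimality, $(\phi,\psi)$ maximizes $\int(\tilde\phi\rho_j+\tilde\psi\sigma_j)\,dm$ among bounded admissible pairs. Hence $\rho_j$ is a probability density, and $\phi,\psi$ are potentials for an optimal plan $\gamma_j$ from $\rho_j$ to $\sigma_j$. Fenchel's inequality is an equality at $\rho_j$, so $\rho_j$ minimizes $\mathcal T_h(\cdot,\sigma_j)+\int\eta_j(\cdot)\,dm$.

Since $\rho_j$ is a nonincreasing Lipschitz function of $\phi$, the chain rule gives $\langle\nabla\phi/|\nabla\phi|,\nabla\rho_j\rangle=-|\nabla\rho_j|$. Theorem 1 with $a=1_{(0,\infty)}$ yields

$$\int|\nabla\rho_j|\,dm+K\int\mathsf d\,d\gamma_j\le\int|\nabla\sigma_j|\,dm.\tag{13}$$

Comparison with the constant density bounds $\int\eta(\rho_j)\,dm$. By superlinearity, along a subsequence $\rho_j\rightharpoonup\rho$ in $L^1$ and $\gamma_j\rightharpoonup\gamma$, where $\gamma$ couples $\rho m$ and $\sigma m$. Total variation is convex and $L^1$-lower semicontinuous, hence weakly lower semicontinuous. So (13) gives the stated estimate in the limit.

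The cost is bounded, so $\mathcal T_h$ is continuous in $L^1$. Minimality of $\rho_j$ therefore gives

$$\int h(\mathsf d)\,d\gamma+\int\eta(\rho)\,dm\le\mathcal T_h(\tilde\rho,\sigma)+\int\eta(\tilde\rho)\,dm$$

for every bounded probability density $\tilde\rho$. For unbounded $\tilde\rho$, replace it on $\{\tilde\rho>k\}$ by its mean there, use Jensen's inequality, and let $k\to\infty$. Thus $\rho$ is a minimizer and $\gamma$ is optimal.

If $\eta$ is strictly convex, uniqueness follows from the convexity of $\mathcal T_h$. For the quadratic cost, optimal plans between absolutely continuous measures are induced by maps [RS]. The average of the optimal plans of two minimizers is optimal for the average of the minimizers. It is therefore induced by a map from $\sigma m$, which forces the two plans to coincide. ∎
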